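\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tha}{Theorem A}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\numberwithin{equation}{section}

\title[Boundary smallness and Wronskians]
{How a Wronskian inherits boundary smallness:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyakonov showed that if a nontrivial linear combination of smooth analytic
functions $f_0,\dots,f_n$ has a singular inner factor, then this factor divides
the Wronskian of the $f_j$'s. We derive the result from one pointwise inequality
and the monotonicity of integral means. The argument extends from the
Hardy--Sobolev space $H^1_n$ to every $H^p_n$ with $p>0$, which answers a question
of his. We also give short, self-contained proofs of his companion theorems for
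Lipschitz--Zygmund and Korenblum spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_0,\dots,f_n$ be linearly independent holomorphic functions on the unit
disk $\D$. Their Wronskian
$$W=W(f_0,\dots,f_n):=\det\big(f_j^{(l)}\big)_{l,j=0}^n$$
is not identically zero; see \cite[Theorem 1]{BD} for this classical fact. Suppose
$g$ is a nontrivial linear combination of the $f_j$'s. After renumbering the
functions and multiplying $g$ by a constant, as we shall always do, the
coefficient of $f_0$ in $g$ is $1$. Then
\begin{equation}\label{eq:exp}
W=W(g,f_1,\dots,f_n)=\sum_{l=0}^n g^{(l)}\Delta_l,
\end{equation}
where the cofactors $\Delta_l$ are polynomials in the $f_j^{(k)}$, $k\le n$. One
reads off the following statement, which is the starting point of Dyakonov's
paper \cite{D1}.

\begin{tha}
A zero of $g$ of multiplicity $\nu>n$ is a zero of $W$ of multiplicity at least
$\nu-n$. Hence all such zeros, for all $g$, lie in one discrete set.
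\end{tha}

The principal results of \cite{D1} are three boundary versions of Theorem A. They
concern nontangential decay (Theorem 2.1 there), multiplication by inner functions
(Theorem 3.2) and inner factors (Theorem 4.1). We take the last one, whose singular
part is also the subject of \cite{D2}, as the main theorem, but we prove all three
at full strength. Formula \eqref{eq:exp} is used as in \cite{D1}. The
simplification lies in the analysis, which \cite{D1} draws from three outside
theorems.

Section 2 treats inner factors. The proofs in \cite{D1,D2} rest on the theorem
that the singular factor of a function $h$ with $h'\in H^1$ divides $h'$; see
Caughran \cite{Cau}, Caughran and Shields \cite{CS}, and Vinogradov and Shirokov
\cite{VS}. We do not use that theorem. Among functions of polynomial growth,
divisibility by a singular inner function passes to derivatives for a trivial
reason, and a single inequality takes us back to Hardy spaces. Thus the whole proof
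needs only textbook $H^p$ theory, and the quoted theorem comes out as the special
case $f_0=1$, $f_1=h$.

Section 3 treats Lipschitz--Zygmund spaces. Here \cite{D1} applies, in both
directions, a criterion in terms of the sublevel sets of an inner function. The
proof of that criterion in \cite[Section 2]{D3} starts from a division lemma of
Havin and Shamoyan and goes on to Hankel operators, model spaces and Carleson
contours; another proof uses pseudoanalytic extension \cite{Dyn}. We show that the
division lemma alone, combined with the product rule, gives the theorem.

Section 4 treats nontangential decay. There the mechanism remains Dyakonov's. We
only condense his estimates into one, and include a short proof of the uniqueness
theorem that is needed.

Throughout, $\sigma$ is normalized arc length on $\T=\partial\D$, we write
$h_r(\zeta)=h(r\zeta)$, and $C$ denotes constants that may change from line to
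line. Standard facts about $H^p$ and Lipschitz spaces can be found in \cite{Du}.

\section{Hardy--Sobolev spaces and singular factors}

Let $H^p_n$ consist of the holomorphic functions $f$ on $\D$ with
$f^{(n)}\in H^p$. A non-null function $h\in H^p$ is, uniquely up to unimodular
constants, the product of an outer function, a Blaschke product $B_h$ and a
singular inner function $S_h$. We put $I_h=B_hS_h$. For an inner function $I$, we
obtain $I_{>n}$ from $I$ by deleting the Blaschke factors that correspond to zeros
of multiplicity at most $n$.

\begin{thm}[{\cite[Theorem 4.1]{D1}}]\label{thm:main}
Let $n\ge1$, and let $f_0,\dots,f_n\in H^1_n$ be linearly independent. There is an
inner function $J$ that is divisible by $(I_g)_{>n}$ for every nontrivial linear
combination $g$ of the $f_j$'s. In fact, $S_g$ divides $S_W$, and one may take
$J=I_W^{\,n+1}$.
\end{thm}

Recall that functions in $H^1_1$ are continuous up to $\T$. Each term of the
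determinant $W$ is therefore an $H^1$ function times bounded ones, so $W\in H^1$
and $I_W$ is defined.

We write $A^{-\infty}$ for the set of holomorphic functions $F$ satisfying
$F(z)=O((1-|z|)^{-N})$ for some $N$. This is an algebra containing every $H^p$,
and it is closed under differentiation by Cauchy's estimates. The following lemma
is the only analytic step of the proof.

\begin{lem}\label{lem:key}
Let $g\in H^1_1$ and $V\in H^1$ be non-null. If $V/S_g\in A^{-\infty}$, then $S_g$
divides $S_V$.
\end{lem}

\begin{proof}
Put $S=S_g$, $u=g/S\in H^\infty$ and $F=V/S$. Choose an integer $N\ge1$ with
$|F(z)|^{1/N}\le C/(1-|z|)$. Since $1-|S|^{1/N}\le1-|S|$, we have on $\D$
\begin{equation}\label{eq:point}
\begin{aligned}
|u||F|^{1/N}&=|u||V|^{1/N}+|u|\big(1-|S|^{1/N}\big)|F|^{1/N}\\
&\le|u||V|^{1/N}+C\,\frac{|u|-|g|}{1-|z|}.
\end{aligned}
\end{equation}
The integral means of $u$ increase with $r$, and $|u|=|g|$ a.e.\ on $\T$. Hence
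\begin{equation}\label{eq:mean}
\int_\T(|u_r|-|g_r|)\,d\sigma\le\int_\T(|g|-|g_r|)\,d\sigma
\le\int_\T|g-g_r|\,d\sigma\le(1-r)\|g'\|_{H^1},
\end{equation}
where the last step integrates $g'$ along radii. Both terms on the right of
\eqref{eq:point} thus have bounded means over the circles $|z|=r$, and so
$u^NF\in H^{1/N}$. Now compare the singular factors in $u^NV=S\cdot(u^NF)$. As $u$
has none, $S$ divides $S_V$.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{thm:main}.}
Let $\mu$ be the singular measure of $S=S_g$. Then
$$\frac{S'(z)}{S(z)}=-\int_\T\frac{2\zeta\,d\mu(\zeta)}{(\zeta-z)^2}
=O\big((1-|z|)^{-2}\big).$$
Because $(Sh)'=S\,(h'+hS'/S)$, the ideal $SA^{-\infty}$ of $A^{-\infty}$ is closed
under differentiation. It contains $g$, so by \eqref{eq:exp} it contains $W$.
Lemma \ref{lem:key} shows that $S_g$ divides $S_W$. Finally, $(n+1)(\nu-n)\ge\nu$
whenever $\nu>n$, so $(B_g)_{>n}$ divides $B_W^{\,n+1}$ by Theorem A.\quad\qed

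\medskip\noindent{\it Remark.} Inequality \eqref{eq:mean} is a weighted bound for
the means of $1-|S|$, a quantity whose connection with derivatives of inner
functions was studied by Ahern \cite{Ah}. Controlling inner factors through the gap
between boundary and interior moduli is an idea familiar from \cite{D4}.

\medskip At the end of \cite[Section 4]{D1}, and also in \cite{D2}, Dyakonov asks
whether $H^1_n$ may be replaced by $H^p_n$ with some $p<1$. A change of exponent in
the proof above settles this.

\begin{thm}\label{thm:p}
Theorem \ref{thm:main} remains true with $H^p_n$ in place of $H^1_n$, for every
$p>0$.
\end{thm}

\begin{proof}
We use the Hardy--Littlewood maximal theorem: if $h\in H^p$, then
$h^*:=\sup_r|h_r|$ is in $L^p(\T)$. It implies $H^p_1\subset H^p$. So all the
$f_j^{(k)}$ with $k\le n$ lie in $H^p$, and $W\in H^{p/(n+1)}$ by H\"older's
inequality. Exactly as before, $W=SF$ with $S=S_g$ and $F\in A^{-\infty}$. Define
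$u=g/S\in H^p$ and $N$ as in Lemma \ref{lem:key}. By H\"older's inequality again,
$u^NW\in H^{t/N}$ for some $t$ with $0<t\le\min(1,p)$. The analogues of
\eqref{eq:point} and \eqref{eq:mean} are
$$|u^NF|^{t/N}\le|u^NW|^{t/N}+C\,\frac{|u|^t-|g|^t}{(1-|z|)^t}$$
and
$$\int_\T(|u_r|^t-|g_r|^t)\,d\sigma\le\int_\T|g-g_r|^t\,d\sigma
\le(1-r)^t\int_\T\big((g')^*\big)^t\,d\sigma.$$
Hence $u^NF\in H^{t/N}$, and $S$ divides $S_W$. The Blaschke factor is handled as
before.
\end{proof}

The number of derivatives cannot be lowered. For $m<n$ and $0<p<\infty$, the zeros
of multiplicity greater than $n$ that arise from $n+1$ functions in $H^p_m$ may
violate the Blaschke condition \cite[Theorem 5.2]{D1}, and then no $J$ exists.

\section{Lipschitz--Zygmund spaces and inner multipliers}

For $\alpha>0$, the space $A^\alpha$ consists of the holomorphic functions $f$ with
$$f^{(m)}(z)=O\big((1-|z|)^{\alpha-m}\big)$$
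for some, equivalently every, integer $m>\alpha$. These spaces are subalgebras of
$H^\infty$ that shrink as $\alpha$ grows, and differentiation maps $A^\alpha$ into
$A^{\alpha-1}$ when $\alpha>1$. Given an inner function $\theta$, put
$$A^\alpha_\theta:=\{f:\ f\theta^k\in A^\alpha\text{ for }k=0,1,2,\dots\}.$$
In the terminology of \cite{D1}, these are the functions {\it strongly multipliable
by $\theta$ in $A^\alpha$}. They form an ideal of $A^\alpha$.

\begin{thm}[{\cite[Theorem 3.2]{D1}}]\label{thm:lip}
Let $\alpha>n$, let $f_0,\dots,f_n\in A^\alpha$ be linearly independent, and let
$\theta$ be inner. If some nontrivial linear combination $g$ of the $f_j$'s lies in
$A^\alpha_\theta$, then $W\in A^{\alpha-n}_\theta$.
\end{thm}

We need the division lemma of Havin \cite{H} and Shamoyan \cite{Sh}. For
completeness we include the usual duality proof, with the pairing written out.

\begin{lem}\label{lem:div}
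If $s>0$, $v\in H^\infty$, $\varphi$ is inner and $v\varphi\in A^s$, then
$v\in A^s$.
\end{lem}

\begin{proof}
Put $f=v\varphi$ and fix an integer $m>s$. With $dA$ denoting normalized area
measure, a comparison of Taylor coefficients gives, for $q\in H^\infty$,
$$\int_\T f\bar q\,d\sigma=\frac1{(m-1)!}\int_\D(w^mf)^{(m)}(w)\,
\overline{q(w)}\,(1-|w|^2)^{m-1}\,dA(w).$$
Take $q(w)=m!\,\varphi(w)\,w^m(1-\bar zw)^{-m-1}$ with $z\in\D$. Since
$f\bar\varphi=v$ a.e.\ on $\T$, the left side is $v^{(m)}(z)$ by Cauchy's formula.
Since $w^mf\in A^s$ and $|\varphi|\le1$, we get
$$|v^{(m)}(z)|\le C\int_\D\frac{(1-|w|)^{s-1}}{|1-\bar zw|^{m+1}}\,dA(w)
\le C\int_0^1\frac{(1-r)^{s-1}}{(1-r|z|)^m}\,dr\le C(1-|z|)^{s-m}.\qedhere$$
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{thm:lip}.}
We claim that $h\in A^{s+1}_\theta$ implies $h'\in A^s_\theta$, for any $s>0$. Let
$\varphi=\theta^k$ and
$$v:=2(h\varphi)'-h'\varphi.$$
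Then $v$ is bounded, and the product rule gives $v\varphi=(h\varphi^2)'\in A^s$. By
Lemma \ref{lem:div}, $v\in A^s$. Hence $h'\varphi=2(h\varphi)'-v\in A^s$, as
claimed.

It follows that $g,g',\dots,g^{(n)}$ all belong to the ideal $A^{\alpha-n}_\theta$.
The cofactors $\Delta_l$ lie in $A^{\alpha-n}$, so \eqref{eq:exp} finishes the
proof.\quad\qed

\section{Korenblum spaces and nontangential decay}

For $\zeta\in\T$ and $M>1$, let
$\Gamma_M(\zeta)=\{z\in\D:|\zeta-z|<M(1-|z|)\}$.

\begin{thm}[{\cite[Theorem 2.1]{D1}}]\label{thm:kor}
Let $\beta\ge0$ and $\gamma=n\beta+n(n+1)/2$. Suppose $f_0,\dots,f_n$ are linearly
independent holomorphic functions with $f_j(z)=O((1-|z|)^{-\beta})$ on $\D$. Let
$E$ be the set of those $\zeta\in\T$ for which some nontrivial linear combination
$g$ of the $f_j$'s satisfies
$$g(z)=o\big((1-|z|)^\gamma\big)\quad\text{as }|z|\to1,\ z\in\Gamma_M(\zeta),$$
with some $M>1$. Then $\sigma(E)=0$.
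\end{thm}

The next lemma is the Lusin--Privalov uniqueness theorem for cones of a fixed
aperture. We prove it with the harmonic barrier known from Calder\'on's proof of
the local Fatou theorem \cite{Cal}.

\begin{lem}\label{lem:lp}
Let $F\not\equiv0$ be holomorphic on $\D$, and let $M>1$. The set $Z$ of points
$\zeta\in\T$ such that $F(z)\to0$ as $|z|\to1$ in $\Gamma_M(\zeta)$ has measure
zero.
\end{lem}

\begin{proof}
The functions $\zeta\mapsto\sup\{|F(z)|:z\in\Gamma_M(\zeta),\,|z|>r\}$ are lower
semicontinuous, so $Z$ is measurable. If $\sigma(Z)>0$, Egorov's theorem gives a
compact set $K\subset Z$ of positive measure such that $F(z)\to0$ as $|z|\to1$ in
$G:=\bigcup_{\zeta\in K}\Gamma_M(\zeta)$. In particular, $|F|\le C$ on $G$.

Let $\omega$ be the Poisson integral of the indicator function of $\T\setminus K$.
For $z\in\D\setminus G$, the arc
$\{\zeta\in\T:\big|\zeta-z/|z|\big|<(M-1)(1-|z|)\}$ misses $K$, whence
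$\omega(z)\ge c$ with $c=c(M)>0$. So the open set $U=\{\omega<c\}$ lies in $G$. It
is nonempty, because $\omega$ has radial limit $0$ a.e.\ on $K$. For $t>0$, the
subharmonic function $\log|F|+t(c-\omega)$ is at most $\log C$ on
$\partial U\cap\D$, and it tends to $-\infty$ as $|z|\to1$ in $U$. It is therefore
at most $\log C$ on $U$. Letting $t\to\infty$ gives $F=0$ on $U$, a contradiction.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{thm:kor}.}
Let $\zeta\in E$, with $g$ and $M$ as in the statement. Choose an integer $k\ge1$
with $M':=1+1/k<M$, and then $\delta>0$ with $M'+\delta\le M(1-\delta)$. For
$z\in\Gamma_{M'}(\zeta)$, the closed disk $D_z$ with center $z$ and radius
$\rho=\delta(1-|z|)$ lies in $\Gamma_M(\zeta)$. Multiply the row of $l$th
derivatives in $W(g,f_1,\dots,f_n)$ by $\rho^l$, for each $l$, and apply Cauchy's
estimates on $D_z$. This gives
$$\rho^{n(n+1)/2}|W(z)|\le C\max_{D_z}|g|\prod_{j=1}^n\max_{D_z}|f_j|
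=o\big(\rho^{\gamma-n\beta}\big).$$
Thus $W(z)\to0$ as $|z|\to1$ in $\Gamma_{M'}(\zeta)$. By Lemma \ref{lem:lp}, the
points $\zeta$ with this property form a null set for each of the countably many
values of $M'$.\quad\qed

\begin{thebibliography}{99}

\bibitem{Ah} P. Ahern, {\it The mean modulus and the derivative of an inner
function}, Indiana Univ. Math. J. {\bf 28} (1979), 311--347.

\bibitem{BD} A. Bostan and P. Dumas, {\it Wronskians and linear independence},
Amer. Math. Monthly {\bf 117} (2010), 722--727.

\bibitem{Cal} A. P. Calder\'on, {\it On the behaviour of harmonic functions at the
boundary}, Trans. Amer. Math. Soc. {\bf 68} (1950), 47--54.

\bibitem{Cau} J. G. Caughran, {\it Factorization of analytic functions with $H^p$
derivative}, Duke Math. J. {\bf 36} (1969), 153--158.

\bibitem{CS} J. G. Caughran and A. L. Shields, {\it Singular inner factors of
analytic functions}, Michigan Math. J. {\bf 16} (1969), 409--410.

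\bibitem{Du} P. L. Duren, {\it Theory of $H^p$ spaces}, Academic Press, New York,
1970.

\bibitem{D1} K. M. Dyakonov, {\it Wronskians and deep zeros of holomorphic
functions}, arXiv:1210.1277.

\bibitem{D2} K. M. Dyakonov, {\it On the singular factor of a linear combination of
holomorphic functions}, arXiv:1210.0599.

\bibitem{D3} K. M. Dyakonov, {\it Smooth analytic functions and model subspaces},
arXiv:1603.08166.

\bibitem{D4} K. M. Dyakonov, {\it Equivalent norms on Lipschitz-type spaces of
holomorphic functions}, Acta Math. {\bf 178} (1997), 143--167.

\bibitem{Dyn} E. M. Dyn'kin, {\it The pseudoanalytic extension}, J. Anal. Math.
{\bf 60} (1993), 45--70.

\bibitem{H} V. P. Havin, {\it The factorization of analytic functions that are
smooth up to the boundary}, Zap. Nauchn. Sem. LOMI {\bf 22} (1971), 202--205.

\bibitem{Sh} F. A. Shamoyan, {\it Division by an inner function in certain spaces
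of functions that are analytic in the disc}, Zap. Nauchn. Sem. LOMI {\bf 22}
(1971), 206--208.

\bibitem{VS} S. A. Vinogradov and N. A. Shirokov, {\it On the factorization of
analytic functions with the derivative in $H^p$}, Zap. Nauchn. Sem. LOMI {\bf 22}
(1971), 8--27.

\end{thebibliography}

\end{document}
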